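# Arbitrary effective Hamiltonians for impenetrable particles bouncing on a single oscillating mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical motion of $N$ impenetrable particles of arbitrary masses stacked above an oscillating mirror. For equal masses, the effective Hamiltonian of the resonant motion is known to be separable. We prove that any mass difference removes this restriction. By a choice of the periodic motion of the mirror alone, the exact stroboscopic dynamics near a resonant trajectory can be made to approximate the dynamics of any smooth Hamiltonian with $N$ degrees of freedom, together with any number of derivatives. The period of the response can be any prescribed multiple of the driving period. For harmonic driving and arbitrary masses, we determine exactly the range of amplitudes in which a subharmonic motion of the whole stack is linearly stable. When the two lowest masses differ, we show that this motion is typically surrounded by KAM tori.

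*Keywords*: periodically driven systems, effective Hamiltonians, falling balls, time crystals

## 1. Introduction

When a bouncing particle is in resonance with an oscillating mirror, its slow motion is that of a particle in a static lattice [1]. This observation underlies proposals for discrete time crystals and for condensed matter physics in the time domain [2, 3]. Inseparable two-dimensional lattices have been obtained with two independently driven mirrors [4]. Golletz, Czarnecki, Sacha and Kuroś [5] reached higher dimensions with one mirror by stacking $N$ impenetrable particles of equal masses. They identified the manifold of equal-energy motion for $N=3$ and derived a secular Hamiltonian of a fictitious particle in $N$ dimensions. Its potential can be shaped by the driving, but it is always a sum of $N$ one-dimensional potentials. Time crystals formed by two mutually impenetrable clouds were studied later in [6].

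Arbitrary effective Hamiltonians can be engineered for one degree of freedom if a potential can be shaped in both space and time [7, 8]. In any dimension, Hamiltonian maps can be approximated by compositions of shears [9, 10], by suitably controlled potentials [11], and, for light rays, by reflections and their inverses [12]. The stack offers much less control, since there is one function of time and it acts only on the lowest particle. Moreover, unequal masses spoil the action-angle variables used in [5]. For example, if $m_1>m_2\ge\dots\ge m_N$, the motion above a static mirror is completely hyperbolic [13, 14].

In the present paper we show that this single control is sufficient to produce *every* effective Hamiltonian, precisely when the masses are not all equal (Theorem 1). The key observation is that, if the mirror falls freely around the moments of impact, the dynamics near a periodic trajectory is exactly linear for arbitrary masses. Small modulations then act as kicks along directions fixed by the mass ratios. Section 2 prepares the geometry for a static mirror. Section 3 derives the secular Hamiltonian, proves Theorem 1, and treats harmonic driving (Theorem 2).

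## 2. Particles bouncing on a static mirror

We consider $N\ge2$ point particles with masses $m_k>0$ and heights $f(t)\le x_1\le\dots\le x_N$, where $f$ is the height of the mirror. The gravitational acceleration is one and all collisions are elastic. In this section $f=0$. We begin with equal masses and then describe a periodic trajectory that exists for all masses.

### 2.1. Equal masses and equal energies

Particles of equal masses exchange velocities when they collide, so they can be regarded as permeable. At equal energies, a state is therefore an unordered set of $N$ angles. It was conjectured in [5] that these states form a fibred product of $N-1$ Möbius strips. This follows from Morton's description of symmetric products of the circle [15], which we recall.

Lift the angles so that $\theta_1\le\dots\le\theta_N\le\theta_1+2\pi$, and use their mean and their $N$ gaps as coordinates. The gaps fill a simplex. Changing the lift shifts the mean by $2\pi/N$ and permutes the gaps cyclically. We obtain a disc bundle over a circle, whose monodromy is orthogonal with determinant $(-1)^{N-1}$. This monodromy is isotopic to minus the identity, which gives the conjectured manifold. The central trajectory, with all gaps equal, has a counterpart for arbitrary masses.

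### 2.2. A periodic trajectory for arbitrary masses

Fix $T>0$ and put $M_k=m_k+\dots+m_N$, $M_{N+1}=0$ and

$$d_0=0,\qquad d_k=d_{k-1}+\frac{(M_k+M_{k+1})T^2}{8m_k}.\tag{1}$$

Let particle $k$ leave the height $d_{k-1}$ at the times $(k-1)T/2$ (mod $T$) with velocity $M_kT/(2m_k)$. Half a period later it reaches $d_k$ with momentum $M_{k+1}T/2$. There it meets particle $k+1$, whose momentum is opposite, so both velocities are reversed. The top particle arrives with zero velocity and turns back by itself.

Thus each particle oscillates in its own interval with period $T$. We call this the *basic trajectory*. We claim no novelty for it; see [13, 16] for periodic motions of the static stack and their linear stability.

### 2.3. Collisions as reflections

Use the coordinates $y_k=\sqrt{m_k}\,x_k$, with standard basis $b_1,\dots,b_N$. A collision of particles $k$ and $k+1$ multiplies $\dot y$ by the reflection $R_k$, which acts on these two coordinates as

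$$\begin{pmatrix}\alpha_k&\beta_k\\ \beta_k&-\alpha_k\end{pmatrix},\qquad \alpha_k=\frac{m_k-m_{k+1}}{m_k+m_{k+1}},\qquad \beta_k=\frac{2\sqrt{m_km_{k+1}}}{m_k+m_{k+1}}.\tag{2}$$

This reflection fixes both the collision point and the acceleration vector. The outgoing parabola is therefore the image of the incoming one under $R_k$. Consequently, the difference $\xi(t)$ of two trajectories is linear in $t$ between collisions, and is *exactly* multiplied by $R_k$ when both have undergone this collision.

Let $R_0$ reverse the first coordinate. The reflections met during one period of the basic trajectory multiply to

$$U_0=DE,\qquad E=R_0R_2R_4\cdots,\qquad D=R_1R_3\cdots,\tag{3}$$

which is a matrix of the CMV type [17]. We need two of its properties.

**(a)** Any $N$ consecutive vectors $U_0^{-j}b_1$ span $\mathbb R^N$.

**(b)** Two consecutive vectors have the scalar product $b_1\cdot U_0b_1=-\alpha_1$.

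Property (b) is read off from (2) and (3). For (a), note that $EU_0E=U_0^{-1}$ and $Eb_1=-b_1$. The span of all $U_0^jb_1$ is thus invariant under $E$ and under $D=U_0E$. Since $\beta_k\neq0$, applying $D$ and $E$ alternately shows that it contains $b_2,b_3,\dots,b_N$. By the Cayley–Hamilton theorem, $N$ consecutive vectors suffice.

## 3. Periodically driven system

We now let the mirror move. We first obtain an exact description of the motion near a resonant trajectory and its secular limit. Next we construct a trajectory along which the mirror reaches all degrees of freedom, and use it to engineer arbitrary Hamiltonians. Harmonic driving is discussed last.

### 3.1. Exact dynamics close to a resonant trajectory

By a *cycle of order $s$* we mean a trajectory of period $T_c$, driven by a smooth mirror motion $f_0$ of period $T_c/s$, with the following properties.

1. There are finitely many collisions per period, all with non-zero relative velocity and none at $t=0$. Simultaneous collisions involve different particles.
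2. The times $0<t_1<\dots<t_J<T_c$ of the impacts on the mirror are distinct modulo $T_c/s$.
3. We have $f_0''=-1$ in windows $|t-t_j|\le\tau_0$. These windows are disjoint modulo $T_c/s$ and do not contain $0$ or $T_c$.

If several of the lowest particles have mass $m_1$, we may treat them as permeable. Their mutual crossings then do not count as collisions, and an impact on the mirror is associated with the reversal of the coordinate of the particle involved.

Let $O(t)$ be the ordered product of the reflections that occur along the cycle between times $0$ and $t$, and let $U=O(T_c)$. For a nearby trajectory with deviation $\xi$ from the cycle, define

$$q=O(t)^{-1}\xi,\qquad p=O(t)^{-1}\dot\xi,\qquad e_j=O(t_j^-)^{-1}b.\tag{4}$$

Here $b$ is the basis vector of the particle that hits the mirror at $t_j$. The unit vectors $e_j$ satisfy $e_{j+J}=U^{-1}e_j$. By section 2.3, collisions between particles are invisible in these variables, and $\dot q=p$, $\dot p=0$ between impacts on the mirror.

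Suppose that in the $j$-th window the mirror is at $f_0+\varepsilon\varphi(t-t_j)$. In the frame moving with $f_0$, the particle is free. It approaches along the line $a-(w_j-v)(t-t_j)$, where $w_j>0$ is the impact speed on the cycle and

$$\sqrt{m_1}\,a=e_j\cdot q,\qquad \sqrt{m_1}\,v=e_j\cdot p,$$

with $q$ extrapolated to $t_j$. The impact occurs at $t_j+\tau$, where

$$a-(w_j-v)\tau=\varepsilon\varphi(\tau),\tag{5}$$

and the outgoing velocity is $w_j-v+2\varepsilon\varphi'(\tau)$. The new deviations, again extrapolated to $t_j$, are $-a+2\varepsilon(\varphi-\tau\varphi')$ and $-v+2\varepsilon\varphi'$. The minus signs are absorbed in $O(t)$, and so, exactly,

$$q\to q-2\varepsilon\sqrt{m_1}\,[\varphi(\tau)-\tau\varphi'(\tau)]\,e_j,\qquad p\to p-2\varepsilon\sqrt{m_1}\,\varphi'(\tau)\,e_j.\tag{6}$$

In particular, for $\varepsilon=0$ the point $q$ moves freely for all masses.

The cycle is periodic, its collisions are transversal, and $O(t)$ is orthogonal. Hence there is a fixed $\rho>0$ with the following property. As long as $|q|,|p|\le\rho$ and the modulation is small in $C^1$, a trajectory undergoes the same collisions as the cycle, with $|\tau|\le\tau_0/2$.

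We rescale $p=\delta P$ with $\delta$ small, and work in the fixed domain

$$\Omega=\{(q,P)\in\mathbb R^{2N}:|q|<\rho\}.$$

Given a smooth function $W$ of one variable, choose

$$\varphi(\tau)=\frac{W(\sqrt{m_1}\,w_j\tau)}{2m_1w_j}\qquad\text{for }|\tau|\le\tau_0/2,$$

and cut it off smoothly inside the window. Equations (5) and (6) then give

$$q\to q+O(\varepsilon),\qquad P\to P-\frac{\varepsilon}{\delta}\,\big[W'(e_j\cdot q)+O(\delta+\varepsilon)\big]\,e_j,\tag{7}$$

while $\dot q=\delta P$ between impacts. The error estimates hold with all derivatives on compact subsets of $\Omega$.

### 3.2. Secular Hamiltonian

Take $\varepsilon=\delta^2$ and the same $W$ at every impact. By property 2, this can be done with a mirror of period $T_c/s$. In the slow time $\sigma=\delta t$, the motion converges as $\delta\to0$ to the motion generated by

$$H_{\rm sec}=\frac{P^2}{2}+\lim_{L\to\infty}\frac1{LT_c}\sum_{j=1}^{LJ}W(e_j\cdot q).\tag{8}$$

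The convergence is uniform on bounded intervals of $\sigma$ during which the limiting trajectory stays in $\Omega$.

Indeed, the powers of $U$ form an almost periodic sequence. The averages in (8) and their derivatives therefore converge uniformly in the starting index. By (7), the displacement over $L$ cycles is $\delta LT_c$ times the vector field of (8), up to an error $\delta LT_c\,[o_{L\to\infty}(1)+O(\delta L)]$. Gronwall's inequality gives the claim when first $\delta\to0$ and then $L\to\infty$.

The basic trajectory becomes a cycle with $J=1$ if $f_0$ equals $-t^2/2$ near $t=0$ and is negative away from the multiples of $T/s$ (after a shift of the time origin). For equal masses, the $e_j$ are coordinate vectors up to sign, and (8) is separable, as in [5]. For $N=2$ and $m_1=3m_2$, property (b) shows that $e_j$ turns by $2\pi/3$ at each bounce. A cosine $W$ then produces an inseparable triangular lattice. Similar sums describe the phase space lattices of kicked oscillators [18].

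### 3.3. A resonant trajectory that couples all particles

We call a cycle *complete* if $e_1,\dots,e_J$ span $\mathbb R^N$ and cannot be divided into two non-empty, mutually orthogonal families. We show that **if the masses are not all equal, there is a complete cycle of every order $s$.**

Let $N_0<N$ be such that $m_1=\dots=m_{N_0}\ne m_{N_0+1}$, and treat these $N_0$ particles as permeable. Consider the reduced stack formed by one of them and the $N-N_0$ upper particles, moving on its basic trajectory of period $T$. Put $T_c=LT$, where $L\ge N_0(N+1)$ is coprime to $s$. The $L$ impact times are then distinct modulo $T_c/s$.

First we construct the trajectory. If $N_0=1$, we take the basic trajectory itself. Otherwise the $N_0$ lowest particles take turns as the bottom member of the reduced stack. Each turn contains at least $N$ consecutive ordinary impacts.

A change of turn replaces an impact at a time $t_*$. The retiring particle continues along its incoming parabola until $t_*+\eta$. Its successor starts at $t_*-\eta$ on the backward continuation of the outgoing parabola. Both of these events occur at a negative height of order $\eta$.

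Between its turns, a particle makes a chain of parabolic hops joined at height zero. The hops are so short that it never reaches the upper particles. We choose the junction times independently of $\eta$, so that modulo $T_c/s$ they differ from one another and from the $L$ impact times.

For small $\eta$, every jump of velocity that must be supplied by the mirror is directed upward. Each occurs at a non-positive height, while all other particles are at positive heights. The times $t_j$ of these jumps are distinct modulo $T_c/s$, and at $t_j+lT_c/s$, $0<l<s$, all particles are at positive heights.

Second, we construct the mirror. Near $t_j$, let $f_0$ be the parabola with $f_0''=-1$ that passes through the point of the jump, with slope equal to the mean of the two velocities. This produces the required elastic reflection, and the particle's distance from the mirror is $w_j|t-t_j|$. Repeat these pieces with period $T_c/s$ and join them smoothly, keeping strictly below the trajectory and its translates by multiples of $T_c/s$. We obtain a cycle, in which we put $t=0$ at a collision-free moment at the beginning of the first turn.

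Third, we check completeness. During the $i$-th turn, all reflections preserve the subspace

$$\mathcal E_i=\mathrm{span}(b_i,b_{N_0+1},\dots,b_N).$$

Apply (a) and (b) to the reduced stack, whose two lowest masses differ. The vectors $e_j$ of the ordinary impacts in this turn span $O(t)^{-1}\mathcal E_i$, and consecutive ones are not orthogonal.

The subspaces of two successive turns share the non-zero subspace $O(t_*)^{-1}\mathrm{span}(b_{N_0+1},\dots,b_N)$. Their families are therefore not orthogonal to each other. Furthermore, $O(t)b_i=\pm b_i$ until the $i$-th turn begins, so these families together span $\mathbb R^N$. None of the remaining $e_j$ can be orthogonal to a spanning family. The cycle is complete.

### 3.4. Engineering of an arbitrary effective Hamiltonian

We can now state the main result. The cycle $(f_0,T_c)$ and the radius $\rho$ in it depend neither on the target Hamiltonian nor on the accuracy.

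**Theorem 1.** *Suppose that the masses are not all equal. Fix $s\ge1$ and a complete cycle of order $s$. Let $H(q,P)$ be any smooth function, and let $K$ be a compact set whose trajectories under $H$ stay in $\Omega$ for $0\le\sigma\le1$.*

*For every $r\ge1$, every $\gamma>0$ and all sufficiently small $\delta$, there are an integer $n$ and a trigonometric polynomial $f$ of period $nT_c/s$, with $\|f-f_0\|_{C^r}<\gamma$, that have the following property. The exact evolution of the stack over $s$ periods of $f$, written in the variables $(\xi,\dot\xi/\delta)$, is $\gamma$-close in $C^r(K)$ to the time-one map of $H$.*

*For equal masses there is a quadratic $H$ whose time-one map cannot be approximated in $C^1$, by any mirror motion and in any smooth coordinates.*

We follow the Lie algebra approach to approximation by shears [10, 11], and reverse the drift by recurrence, as is customary in control theory [19]. Here we must also keep all intermediate trajectories in $\Omega$ and make the driving subharmonic.

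A *protocol* is a choice of modulations for the impacts in $n$ consecutive cycles. Call a map *attainable* on an open subset of $\Omega$ if the following holds on each compact part of that subset. For all $r,\gamma$ and *all* sufficiently small $\delta$, some protocol with $n$ divisible by $s$ and with modulations smaller than $\gamma$ in $C^r$ reproduces the map within $\gamma$ in $C^r$, in the variables $(\xi,\dot\xi/\delta)$. Compositions and $C^\infty$ limits of attainable maps are attainable.

Write $\Phi_H^\sigma$ for the flow of $H$. Call $H$ *available* if, for every $\sigma\ge0$, the map $\Phi_H^\sigma$ is attainable on the set of points whose trajectories stay in $\Omega$ up to time $\sigma$.

**First, $W(e_j\cdot q)$ and $P^2/2$ are available.** Since the orthogonal group is compact, the multiples $n$ of $s$ for which $U^n$ lies in a given neighbourhood of the identity form a set with bounded gaps.

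Fix such an $n$ and modulate only the $j$-th impact, with $\varepsilon=\delta$. By (7), as $\delta\to0$ the resulting map tends to $\Phi^1_{W(e_j\cdot q)}$ followed by $(q,P)\mapsto(U^nq,U^nP)$. This proves the claim for every smooth $W$ and every $j\le J$.

Next, apply no modulation and take $n=\sigma/(\delta T_c)+O(1)$ from the same set. The resulting map is $(q,P)\mapsto(U^n(q+\delta nT_cP),U^nP)$, which is arbitrarily close to $\Phi^\sigma_{P^2/2}$.

**Second, the set $\mathcal L=\{H: H\text{ and }-H\text{ are available}\}$ is a closed Lie algebra under the Poisson bracket.** The product $\Phi_G^{\sigma/L}\Phi_H^{\sigma/L}$ differs from $\Phi_{G+H}^{\sigma/L}$ by $O(L^{-2})$. The suitably ordered commutator of $\Phi_G^{\sqrt{\sigma/L}}$ and $\Phi_H^{\sqrt{\sigma/L}}$ differs from $\Phi_{\{G,H\}}^{\sigma/L}$ by $O(L^{-3/2})$. Both estimates hold in every $C^r$ norm on compact sets.

By Gronwall's inequality, the $L$-th iterates converge to $\Phi^\sigma_{G+H}$ and $\Phi^\sigma_{\{G,H\}}$. All intermediate points lie within $o(1)$ of the limiting trajectories, and hence in $\Omega$. So sums of available functions are available, and brackets of elements of $\mathcal L$ belong to $\mathcal L$. Closedness follows from the continuous dependence of flows on Hamiltonians.

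**Third, $-P^2/2$ is available.** The form $Q(q)=\frac12\sum_{j\le J}(e_j\cdot q)^2$ is positive definite by completeness. Let $\mu>0$ be the least eigenvalue of its Hessian. The oscillator $H_\Lambda=P^2/2+\Lambda^2Q$ is available. Conservation of energy in each of its normal modes gives

$$|q(\sigma)|^2\le|q(0)|^2+\frac{|P(0)|^2}{\mu\Lambda^2}\qquad\text{for all }\sigma.\tag{9}$$

Let $\Omega_\Lambda$ be the set where the right-hand side is less than $\rho^2$. Trajectories that start in $\Omega_\Lambda$ never leave $\Omega$.

The flow is quasi-periodic, so $\Phi_{H_\Lambda}^{\sigma_i}$ tends to the identity along some sequence $\sigma_i\to\infty$. Hence the backward flow $\Phi_{H_\Lambda}^{-\sigma}=\lim_i\Phi_{H_\Lambda}^{\sigma_i-\sigma}$ is attainable on $\Omega_\Lambda$. Every compact subset of $\Omega$ lies in $\Omega_\Lambda$ for large $\Lambda$. The product formula, applied to $-P^2/2=-H_\Lambda+\Lambda^2Q$, now proves the claim. Thus $P^2/2\in\mathcal L$.

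**Fourth, $\mathcal L$ contains every smooth function.** Let $S$ be the set of linear forms $\ell(q,P)$ all of whose positive powers belong to $\mathcal L$. It is closed, is invariant under multiplication by real numbers, and contains every $e_j\cdot q$.

The set $S$ is also invariant under the flow of any quadratic form $G\in\mathcal L$. Indeed, the homogeneous polynomials of a given degree in $\mathcal L$ form a finite-dimensional space. This space is invariant under $\{\cdot,G\}$, and hence under its exponential. Taking $G=P^2/2$ gives $e_j\cdot q+\sigma\,e_j\cdot P\in S$. Dividing by $\sigma$ and letting $\sigma\to\infty$ gives $e_j\cdot P\in S$.

Suppose that a linear subspace $\mathcal W$ lies in $S$, and that $\ell\in S$ has a non-zero bracket with some element of $\mathcal W$. The flow of $\ell^2/2$ sends $\ell'\in\mathcal W$ to $\ell'+\sigma\{\ell',\ell\}\ell$. The forms $\ell'$ with $\{\ell',\ell\}\neq0$ are dense in $\mathcal W$, so $\mathcal W+\mathbb R\ell\subset S$.

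Now $\{e_i\cdot q,e_j\cdot P\}=e_i\cdot e_j$. By completeness, the $2J$ forms $e_j\cdot q$ and $e_j\cdot P$ can be ordered so that each one after the first has a non-zero bracket with an earlier one. Since they span all linear forms, induction shows that $S$ contains every linear form. Powers of linear forms span the non-constant polynomials, and polynomials are dense in $C^\infty$ on compact sets. Hence every smooth $H$ is available.

**Fifth, the protocol can be made periodic.** The map $\mathcal U(q,P)=(Uq,UP)$ is unitary in the coordinates $q+iP/\Lambda$. Its inverse is therefore the time-one map of a quadratic Hamiltonian that conserves $|q|^2+|P|^2/\Lambda^2$. Taking $\Lambda$ large shows that $\mathcal U^{-1}$ is attainable on $\Omega$.

Choose a protocol for $\mathcal U^{-1}\Phi_H^1$ and append one unmodulated cycle, whose map is $\mathcal U+O(\delta)$. The result approximates $\Phi^1_H$ and has length $n\equiv1\pmod s$.

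Its $nJ$ impact times $t_j+lT_c$, $0\le l<n$, are distinct modulo $nT_c/s$. Indeed, a coincidence forces $j=j'$ by property 2. It then gives $s(l-l')\equiv0\pmod n$, so $l=l'$.

We may therefore repeat all modulations with period $nT_c/s$. The additional copies fall into windows in which the particles stay at a fixed positive distance from the mirror, so they have no effect. Finally, with $\delta$ and $n$ fixed, the evolution map depends continuously on $f$ in the $C^\infty$ topology. We may thus replace $f$ by a partial sum of its Fourier series. This proves the first assertion.

**Equal masses.** For any mirror motion, the particles now move independently up to relabelling. At a fixed point of a smooth stroboscopic map, the $N!$-th power of the linearisation therefore consists of real $2\times2$ blocks of unit determinant. For every multiplier $z$, the number $z^{N!}$ is real or has modulus one.

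Consider

$$H=q_1P_1+q_2P_2+q_1P_2-q_2P_1+\tfrac12\sum_{k>2}(q_k^2+P_k^2).$$

Its time-one map has a non-degenerate fixed point with the multiplier $e^{1+i}$, which violates this condition. Every sufficiently $C^1$-close map has a nearby fixed point that also violates it. Multipliers do not depend on coordinates, so the proof is complete. ∎

Theorem 1 includes $H=P^2/2+V(q)$ with any inseparable lattice $V$, with as many sites in $|q|<\rho$ as desired. It also includes magnetic fields and non-quadratic kinetic energies. The motion is subharmonic, because the windows in which impacts occur are not invariant under a shift by one driving period when $s>1$.

### 3.5. Harmonic driving

The drives in Theorem 1 have many harmonics. We now show that a single harmonic already stabilises a subharmonic motion for all masses. Let

$$f(t)=\frac{\lambda}{\omega^2}(\cos\omega t-1),\qquad\omega=\frac{2\pi s}{T},\qquad\lambda>0.\tag{10}$$

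The mirror never rises above zero, and it is at rest at zero when $t$ is a multiple of $T$. The basic trajectory is thus an exact solution, with a period of $s$ driving periods.

By (a), the orthogonal matrix $U_0$ has $N$ distinct eigenvalues $\zeta_k=e^{i\vartheta_k}$. The squared moduli $\nu_k$ of the components of $b_1$ along its unit eigenvectors are all positive. Define

$$F(z)=\sum_{k=1}^N\frac{\nu_k}{2-z/\zeta_k-\zeta_k/z},\qquad F(e^{i\theta})=\sum_{k=1}^N\frac{\nu_k}{4\sin^2\frac{\theta-\vartheta_k}{2}}.\tag{11}$$

On each of the $N$ arcs between neighbouring $\zeta_k$, the function $F(e^{i\theta})$ is positive and strictly convex, and it diverges at both ends. Let $F_*$ be the largest of its $N$ minima, and put

$$\lambda_c=1-\frac{M_1}{4m_1F_*}.\tag{12}$$

**Theorem 2.** *For all masses and all $s$, we have $0\le\lambda_c<1$. The basic trajectory is linearly stable for $\lambda_c<\lambda<1$, and unstable for $0<\lambda<\lambda_c$ and for $\lambda>1$.*

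*Suppose also that $m_1\ne m_2$. For all but finitely many $\lambda\in(\lambda_c,1)$, and for each such $\lambda$ all but at most $N$ values of $s$, every neighbourhood of this trajectory contains invariant tori that fill a set of positive measure.*

**Linear stability.** Equations (5) and (6) apply near the trajectory with $w_j=w=M_1T/(2m_1)$ and

$$\varepsilon\varphi(\tau)=f(\tau)+\frac{\tau^2}2=\frac{1-\lambda}{2}\tau^2+\frac{\lambda\omega^2}{24}\tau^4+O(\tau^6).\tag{13}$$

Start the frame just before an impact, so that $e_j=U_0^{-j}b_1$. To linear order, the values $q_j=q(jT)$ obey

$$q_{j+1}-2q_j+q_{j-1}=-\kappa\,(e_j\cdot q_j)\,e_j,\qquad\kappa=\frac{4m_1(1-\lambda)}{M_1}.\tag{14}$$

A Floquet solution with multiplier $z$ has the form $q_j=z^jU_0^{-j}\xi$, where

$$(2-zU_0^{-1}-z^{-1}U_0)\,\xi=\kappa\,(b_1\cdot\xi)\,b_1.\tag{15}$$

The determinant of this system is $[1-\kappa F(z)]\prod_k(2-z/\zeta_k-\zeta_k/z)$. For $\kappa\ne0$, the multipliers are therefore the $2N$ roots of $\kappa F(z)=1$.

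If $0<\kappa<1/F_*$, each arc contains two simple roots, so all multipliers are simple and have modulus one. If $\kappa<0$ or $\kappa>1/F_*$, some arc contains no root, and no arc contains more than two. Some reciprocal pair of multipliers then lies off the unit circle.

At $\lambda=0$, time translation gives the root $z=1$. It is a double root because $F(1/z)=F(z)$, and hence $\lambda_c\ge0$. This proves the first assertion.

**Absence of resonances.** We use the KAM theorem in the following form [20, 21]. Suppose that an elliptic fixed point of an analytic symplectic map has no resonance of order at most four, and that the Hessian in the actions of its Birkhoff normal form is invertible. Then every neighbourhood of the point contains invariant tori that fill a set of positive measure.

Let $z_1(\kappa),\dots,z_N(\kappa)$ be the multipliers in the upper half-plane. They do not depend on $s$. Suppose that $\prod_kz_k^{l_k}=1$, with integers $l_k$, for infinitely many $\kappa$ in the stable range. The product is an algebraic function, so the relation holds identically and survives analytic continuation.

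By (b), $F(z)=\alpha_1z+O(z^2)$ with $\alpha_1\neq0$. As $\kappa\to\infty$, exactly one root therefore tends to zero and its reciprocal tends to infinity. All other roots have finite non-zero limits.

The covering defined by the rational function $F$ is connected, so any chosen $z_k$ can be continued into the root that tends to zero. Reciprocal pairs remain paired, so the other factors in the product have finite non-zero limits. Hence $l_k=0$, and this holds for every $k$. Resonances of order at most four thus occur for only finitely many $\lambda$.

**Twist condition.** Fix a non-resonant $\lambda$. By (5), (6) and (13), the Taylor expansion of the return map through third order depends on $s$ only through a kick with the potential

$$\frac{\lambda\omega^2}{12m_1w^3}\,(b_1\cdot\xi)^4.$$

This adds its average over the linear tori to the normal form.

In the action-angle variables of the linear map, $b_1\cdot\xi=\sum_kc_k\sqrt{2I_k}\cos\psi_k$. Every $c_k$ is non-zero, since otherwise (15) would make $z_k$ an eigenvalue of $U_0$. The average is

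$$\langle(b_1\cdot\xi)^4\rangle=\frac32\sum_kc_k^4I_k^2+6\sum_{k<l}c_k^2c_l^2I_kI_l.\tag{16}$$

Its Hessian, $3c_k^2(2-\delta_{kl})c_l^2$, is invertible because the matrix $(2-\delta_{kl})$ has the eigenvalues $2N-1$ and $-1$.

The Hessian of the full normal form is thus $B_0+s^2B_1$, with $B_1$ invertible and both matrices independent of $s$. Its determinant is a polynomial of degree $N$ in $s^2$, and so vanishes for at most $N$ positive values of $s$. ∎

For $N=2$, the two minima of (11) are $F(1)=M_1/(4m_1)$ and $F(-1)=M_1/(4m_2)$. This gives $\lambda_c=\max(0,\,1-m_2/m_1)$.

The conditions verified above are open. The subharmonic trajectory and a positive-measure set of tori therefore persist under small changes of the masses and small smooth changes of the drive that keep its period. This includes stacks whose motion above a static mirror is completely hyperbolic.

## 4. Summary and outlook

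We have shown that the separability found in [5] is peculiar to equal masses. For any other choice of masses, one mirror can impose an arbitrary effective Hamiltonian on all $N$ degrees of freedom, with any prescribed ratio of the response period to the driving period. The approximation concerns the exact hard-ball dynamics and can be made as accurate as desired. For harmonic driving, we found the exact stability range of a subharmonic motion for all masses. For $m_1\ne m_2$, we obtained sets of positive measure that remain close to this motion for all times.

Theorem 1 is local. Positions range over a ball of fixed radius, rather than over the whole resonant manifold as in [5], and velocity deviations are of order $\delta$. The underlying drive $f_0$ is not weak, since its acceleration near the impacts equals that of gravity. We have also given no bound on the period or on the number of harmonics needed for a given accuracy. Obtaining such bounds, and extending the results to quantum mixtures of different atomic species, are natural next steps.
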